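\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tan}{\mathrm{Tan}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of comparison in the Wasserstein space]{A short proof of the comparison principle for semilinear Hamilton-Jacobi-Bellman equations in the Wasserstein space}
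\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the comparison principle of Daudin and Seeger for semilinear Hamilton-Jacobi-Bellman equations on the space of probability measures, with nonconvex Hamiltonians and a volatility that depends on the state and on the measure. The original argument differentiates an optimal transport map, which requires pointwise estimates on densities and the regularity theory for the Monge-Amp\`ere equation. We instead compare the cost of the optimal coupling with that of one competitor, obtained from an accept-reject step that preserves both marginals. No second derivative of a transport potential appears, even in the almost everywhere sense.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the comparison principle for the terminal value problem
\begin{equation}\label{eq:HJB}
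\left\{
\begin{split}
&-\partial_t U(t,\mu)-\int_\Rd \tr\bigl[a(\mu,x)\nabla_x\partial_\mu U(t,\mu,x)\bigr]d\mu(x)\\
&\qquad+\int_\Rd H\bigl(x,\partial_\mu U(t,\mu,x),\mu\bigr)d\mu(x)=0\quad\text{in }[0,T)\times\cP_2(\Rd),\\
&U(T,\cdot)=\mathcal G\quad\text{in }\cP_2(\Rd).
\end{split}
\right.
\end{equation}
Here $\partial_\mu U$ is the Wasserstein gradient and $a=\sigma\sigma^*$ is the diffusion matrix. For $H$ convex in its second argument, \eqref{eq:HJB} is the dynamic programming equation of a mean field control problem with idiosyncratic noise. Nonconvex Hamiltonians come from zero-sum games.

Daudin and Seeger \cite{DS} introduced a notion of viscosity solution for \eqref{eq:HJB} and proved comparison for bounded sub- and supersolutions that are Lipschitz for the $1$-Wasserstein distance. Their method is to double the variables with the squared $2$-Wasserstein distance and to penalize by the entropy, a device which goes back to work of Feng and coauthors, see \cite{FK}. The main difficulty is to estimate the diffusion terms at a maximum point $(\mu,\nu)$. In \cite{DS} this is done in stages. The densities $\mu$ and $\nu$ are shown to be locally bounded from below, and then locally Lipschitz. Caffarelli's regularity theory \cite{Caf}, in its version for unbounded domains \cite{CF}, then makes the optimal map a $C^1$ diffeomorphism. Finally, a truncated integration by parts reduces the estimate to an inequality for the Jacobian matrix of this map and its inverse.

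We prove the same theorem, for the same notion of solution, without any of these stages. We keep the penalizations of \cite{DS}, but all we need to know about $\mu$ and $\nu$ is that their Fisher information is finite, which takes a few lines. The diffusion terms are then estimated as follows. Starting from an optimal coupling $(X,Y)$, propose to move $X$ and $Y$ for a time $\pm h$ along corresponding columns of $\sigma(\mu,\cdot)$ and $\sigma(\nu,\cdot)$. Accept or reject each move with probabilities chosen so that the two laws do not change. The new pair costs at least as much as the old one, and the term of order $h^2$ in this inequality is exactly the required estimate (Proposition \ref{P:coupling}).

Let us describe the closest earlier work. Bertucci and Lions \cite{BL} treat a stationary equation with $a=I_d$, using a different definition of solution. They avoid Caffarelli's theory by means of the above-tangent inequality for the entropy, which comes from McCann's displacement convexity \cite{McC}. That argument gives the case $\sigma=I_d$ of Proposition \ref{P:coupling}, but it is tied to constant coefficients, and the usual proof of the above-tangent inequality rests on Alexandrov's second differentiability theorem and the Jacobian equation. For variable coefficients, Alfonsi, Jourdain and Kohatsu-Higa \cite{AJK} prove an estimate of the same type for the marginals of uniformly elliptic Euler schemes, by way of Alexandrov Hessians and a matrix inequality. Ceccherini Silberstein and Tonon \cite{CT} study the vanishing viscosity limit for \eqref{eq:HJB} and rely on \cite{DS} for uniqueness. Comparison results under other definitions and hypotheses have been obtained from particle approximations \cite{CGKPR,DJS} and from weaker, smoother metrics \cite{SY,BEZ}.

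The ingredients of our competitor are classical. The acceptance probability is that of Barker \cite{Bar}; see \cite{Tie} for accept-reject kernels on general spaces. Driving both moves with the same randomness is a discrete form of the synchronous coupling of diffusions \cite{CL}. Our contribution is to use such a step as a test of optimality in the transport problem, which we have not seen done elsewhere.

The theorem is stated in Section \ref{sec:main}. Section \ref{sec:entropy} contains the first-order information at a maximum point, and Section \ref{sec:coupling} the estimate for the diffusion terms. The two are combined in Section \ref{sec:uniqueness}. No result of \cite{DS} is used in the proof.

\subsection*{Notation}
We write $\cP_2=\cP_2(\Rd)$ for the probability measures with $\cM_2(\mu):=\int|x|^2d\mu<\infty$, and $d_1\le d_2$ for the Wasserstein distances of orders $1$ and $2$. An absolutely continuous measure is identified with its density. The norm of $L^2(\mu)$ is $\norm{\cdot}_\mu$, and $\norm{Z}:=(\E|Z|^2)^{1/2}$ for a random variable $Z$. Matrices carry the Frobenius norm, and their divergence is taken row by row. An \emph{optimal coupling} of $\mu$ and $\nu$ is a pair of random variables $(X,Y)$ with these laws such that $\norm{X-Y}=d_2(\mu,\nu)$.

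\section{Notion of solution and main result}\label{sec:main}

\subsection{Preliminary facts}
The tangent space $\Tan_\mu$ is the closure of $\{\nabla\phi:\phi\in C_c^\infty(\Rd)\}$ in $L^2(\mu;\Rd)$. The entropy of $\mu\in\cP_2$ is $\cE(\mu):=\int\mu\log\mu\,dx$ if $\mu$ has a density, and $+\infty$ otherwise. We set
\[
\cE^*(\mu):=\cE(\mu)+\pi\cM_2(\mu).
\]
The Fisher information is $\cI(\mu):=4\int|\nabla\sqrt\mu|^2dx$ if $\mu$ has a density with $\sqrt\mu\in H^1(\Rd)$, and $+\infty$ otherwise. When it is finite, $\nabla\log\mu:=2\nabla\sqrt\mu/\sqrt\mu$ is defined $\mu$-a.e. and belongs to $L^2(\mu)$.

We use three textbook facts, found in \cite[Sections 6.2, 7.1, 8.5 and 9.4]{AGS}.
\begin{enumerate}[(F1)]
\item If $\mu\in\cP_2$ has a density and $\nu\in\cP_2$, the optimal plan for $d_2(\mu,\nu)$ is unique and has the form $(\id,T_\mu^\nu)_\#\mu$. Moreover $T_\mu^\nu-\id\in\Tan_\mu$. Taking $\nu=\delta_0$ shows that $\id\in\Tan_\mu$.
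\item The sets $\{\cM_2\le R\}$ are compact for $d_1$, and $d_2$ is jointly lower semicontinuous for $d_1$.
\item Relative entropy with respect to a probability measure is nonnegative and weakly lower semicontinuous.
\end{enumerate}
Apply (F3) to the Gaussian densities $e^{-\pi|x|^2}$ and $2^{-d/2}e^{-\pi|x|^2/2}$. It shows that $\cE^*$ is lower semicontinuous for $d_1$ and that
\begin{equation}\label{coercive}
\cE^*\ge0,\qquad \cE^*\ge\frac\pi2\cM_2-\frac d2\log2 .
\end{equation}

\subsection{Viscosity solutions and the comparison principle}
The hypotheses on the data are those of \cite[Theorem 2.14]{DS}. For the diffusion,
\begin{equation}\label{A:a}
\left\{
\begin{split}
&a=\sigma\sigma^*,\text{ where }\sigma:(\cP_2,d_2)\times\Rd\to\R^{d\times d}\text{ is bounded and Lipschitz,}\\
&\text{and }\sigma(\mu,\cdot)\in C^1(\Rd)\text{ for each }\mu\in\cP_2.
\end{split}
\right.
\end{equation}
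Ellipticity is not assumed. For the Hamiltonian, there is $C>0$ such that, for all values of the arguments,
\begin{equation}\label{A:H}
|H(x,p,\mu)-H(y,q,\nu)|\le C(1+|p|+|q|)\bigl(|x-y|+|p-q|+d_2(\mu,\nu)\bigr).
\end{equation}
Whenever $\cI(\mu)<\infty$, we put
\[
b_\mu:=\dv_x a(\mu,\cdot)+a(\mu,\cdot)\nabla\log\mu\in L^2(\mu;\Rd),
\]
so that $b_\mu\,\mu=\dv\bigl(a(\mu,\cdot)\mu\bigr)$.

Let $F:[0,T]\times\cP_2\to[-\infty,\infty)$ be finite at $(t,\mu)$, where $\mu$ has a density. The superdifferential $\partial^+F(t,\mu)$ consists of the pairs $(r,p)\in\R\times\Tan_\mu$ such that, as $|t'-t|+d_2(\mu',\mu)\to0$,
\[
F(t',\mu')\le F(t,\mu)+r(t'-t)+\int_\Rd p\cdot(T_\mu^{\mu'}-\id)\,d\mu+o\bigl(|t'-t|+d_2(\mu',\mu)\bigr).
\]
The subdifferential is $\partial^-F:=-\partial^+(-F)$.

\begin{defn}[{\cite[Definition 2.10]{DS}}]\label{D:soln}
A function $U:[0,T]\times\cP_2\to\R$, upper semicontinuous in time, is a \emph{subsolution} of \eqref{eq:HJB} if, for some $C>0$,
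\[
-r+\int_\Rd\bigl[b_\mu(x)\cdot p(x)+H(x,p(x),\mu)\bigr]d\mu(x)\le C\delta
\]
for all $\delta>0$, all $t\in[0,T)$, all $\mu\in\cP_2$ with $\cI(\mu)<\infty$, and all $(r,p)\in\partial^+(U-\delta\cE)(t,\mu)$.

A function $V$, lower semicontinuous in time, is a \emph{supersolution} if, for some $C>0$, the same expression is at least $-C\delta$ for all such $\delta,t,\mu$ and all $(r,p)\in\partial^-(V+\delta\cE)(t,\mu)$. A \emph{viscosity solution} has both properties.
\end{defn}

\begin{thm}\label{T:comparison}
Assume \eqref{A:a} and \eqref{A:H}. Let $U$ be a bounded subsolution and $V$ a bounded supersolution of \eqref{eq:HJB}, and suppose that, for some $L>0$,
\begin{equation}\label{A:Lip}
U(t,\cdot)\text{ and }V(t,\cdot)\text{ are $L$-Lipschitz for $d_1$, for every }t\in[0,T].
\end{equation}
Then
\[
U-V\le\sup_{\cP_2}\bigl\{U(T,\cdot)-V(T,\cdot)\bigr\}\quad\text{on }[0,T]\times\cP_2 .
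\]
Consequently, \eqref{eq:HJB} has at most one bounded continuous viscosity solution with terminal value $\mathcal G$ that is $d_1$-Lipschitz uniformly in time.
\end{thm}

\begin{rmk}
In \cite{DS} the inequalities of Definition \ref{D:soln} are also written at $t=T$. Omitting them there only enlarges the class of sub- and supersolutions.

Semicontinuity in time is implicit in \cite{DS}, where it is needed for the maxima to be attained, and the theorem is false without it. Indeed, let $a=I_d$, $H=0$ and $U=-V=\mathbf 1_{\{t<T\}}$. The set $\partial^+(U-\delta\cE)(t,\mu)$ is empty for $t=T$. For $t<T$ its elements satisfy $r\ge0$, and testing with $(\id+h\nabla\phi)_\#\mu$ shows that $p+\delta\nabla\log\mu$ is orthogonal to $\Tan_\mu$. Hence $\int b_\mu\cdot p\,d\mu=-\norm p_\mu^2/\delta\le0$. So $U$, and by symmetry $V$, satisfies the required inequalities, while $U-V=2$ for $t<T$.
\end{rmk}

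\subsection{Motivation for the proof}
This subsection is formal and is not used later. Doubling the variables leads to an optimal coupling $(X,Y)$ of two measures $\mu,\nu$, and calls for a lower bound on $\E[(X-Y)\cdot(b_\mu(X)-b_\nu(Y))]$. Starting from $(X,Y)$, solve
\[
dX_t=b_\mu(X_t)dt+\sqrt2\,\sigma(\mu,X_t)dB_t,\qquad dY_t=b_\nu(Y_t)dt+\sqrt2\,\sigma(\nu,Y_t)dB_t
\]
with a single Brownian motion. The drifts are exactly those which make $\mu$ and $\nu$ stationary. Thus $t\mapsto\norm{X_t-Y_t}^2$ is minimal at $t=0$, and It\^o's formula gives
\[
\E\bigl[(X-Y)\cdot(b_\mu(X)-b_\nu(Y))\bigr]+\norm{\sigma(\mu,X)-\sigma(\nu,Y)}^2\ge0 .
\]
The drifts are only square integrable, so it would be delicate to construct these diffusions. But only an infinitesimal time matters, and one explicit random step can replace them.

\section{Entropy penalization}\label{sec:entropy}

The following proposition is all that we need from the entropy. Its proof is the usual inner variation, as in \cite{JKO} and \cite[Section 10.4]{AGS}.

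\begin{prop}\label{P:max}
Let $W:[0,T]\times\cP_2\to\R$ be $L$-Lipschitz for $d_2$ at each time, and let $\theta\in C^1(\R)$, $\nu\in\cP_2$ and $\epsilon>0$. Suppose that
\[
(s',\mu')\mapsto W(s',\mu')-\theta(s')-\frac1{2\epsilon}d_2^2(\mu',\nu)-\epsilon\cE^*(\mu')
\]
attains its maximum at $(s,\mu)$. Then $\cI(\mu)<\infty$ and
\[
(\theta'(s),p)\in\partial^+(W-\epsilon\cE)(s,\mu),\qquad\text{where }p:=\frac{\id-T_\mu^\nu}{\epsilon}+2\pi\epsilon\,\id .
\]
\end{prop}

\begin{proof}
The entropy is finite at a maximum point, so $\mu$ has a density, and $p\in\Tan_\mu$ by (F1). For $\xi\in L^2(\mu;\Rd)$ let $\mu^\xi:=(\id+\xi)_\#\mu$. Then
\[
d_2^2(\mu^\xi,\nu)\le\norm{\id+\xi-T_\mu^\nu}_\mu^2\quad\text{and}\quad\cM_2(\mu^\xi)=\norm{\id+\xi}_\mu^2,
\]
with equality throughout for $\xi=0$. Expanding the squares and using maximality, we get
\begin{equation}\label{firstorder}
(W-\epsilon\cE)(s',\mu^\xi)-(W-\epsilon\cE)(s,\mu)\le\theta(s')-\theta(s)+\int_\Rd p\cdot\xi\,d\mu+\Bigl(\frac1{2\epsilon}+\pi\epsilon\Bigr)\norm\xi_\mu^2 .
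\end{equation}
The choice $\xi=T_\mu^{\mu'}-\id$, for which $\mu^\xi=\mu'$ and $\norm\xi_\mu=d_2(\mu',\mu)$, gives the superdifferential.

Next take $s'=s$ and $\xi=h\zeta$, with $\zeta\in C_c^\infty(\Rd;\Rd)$ and $h>0$ small. We have $W(s,\mu^{h\zeta})-W(s,\mu)\ge-Lh\norm\zeta_\mu$ and, by a change of variables,
\[
\cE(\mu)-\cE(\mu^{h\zeta})=\int_\Rd\log\det(I_d+h\nabla\zeta)\,d\mu=h\int_\Rd\dv\zeta\,d\mu+O(h^2).
\]
Dividing \eqref{firstorder} by $h$ and letting $h\to0$ yields
\[
\epsilon\int_\Rd\dv\zeta\,d\mu\le\bigl(L+\norm p_\mu\bigr)\norm\zeta_\mu .
\]
By the Riesz representation theorem, $\nabla\mu=w\mu$ in the sense of distributions for some $w\in L^2(\mu;\Rd)$. In particular $\mu\in W^{1,1}(\Rd)$, and the chain rule gives $|\nabla\sqrt{\mu+\lambda}|\le\frac12|w|\sqrt\mu\in L^2(\Rd)$ for every $\lambda>0$. Letting $\lambda\to0$, we find $\sqrt\mu\in H^1(\Rd)$.
\end{proof}

\section{A second-order inequality for optimal couplings}\label{sec:coupling}

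We now prove the estimate for the diffusion terms.

\begin{prop}\label{P:coupling}
Assume \eqref{A:a}. Let $\mu,\nu\in\cP_2$ have finite Fisher information, and let $(X,Y)$ be an optimal coupling of $\mu$ and $\nu$. Then
\begin{equation}\label{key}
\E\bigl[(X-Y)\cdot(b_\mu(X)-b_\nu(Y))\bigr]+\norm{\sigma(\mu,X)-\sigma(\nu,Y)}^2\ge0 .
\end{equation}
\end{prop}

We first construct the acceptance probabilities. Part (a) below says that the mass accepted in the forward direction balances the mass accepted in the backward direction.

\begin{lem}\label{L:accept}
Let $\cI(\mu)<\infty$, let $v\in C^1(\Rd;\Rd)$ be bounded with bounded derivative, and let $(\Phi_h)_{h\in\R}$ be the flow of $v$. There are Borel functions $\alpha_h:\Rd\to[0,1]$ such that
\begin{enumerate}[(a)]
\item $(\Phi_h)_\#(\alpha_h\mu)=\alpha_{-h}\mu$ for every $h\in\R$;
\item $\alpha_h=\frac12+\frac h4\bigl(\dv v+v\cdot\nabla\log\mu\bigr)+o(h)$ in $L^2(\mu)$ as $h\to0$.
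\end{enumerate}
\end{lem}

\begin{proof}
Let $J_h:=\det\nabla\Phi_h=\exp\int_0^h(\dv v)\circ\Phi_\tau\,d\tau$, and define
\[
\mu_h:=(\mu\circ\Phi_h)J_h,\qquad\alpha_h:=\frac{\mu_h}{\mu+\mu_h},
\]
with the convention $0/0=0$.

(a) The operation $g\mapsto(g\circ\Phi_h)J_h$ sends $\mu$ to $\mu_h$ and $\mu_{-h}$ to $\mu$. By homogeneity, it sends $\alpha_{-h}\mu=\mu\mu_{-h}/(\mu+\mu_{-h})$ to $\mu_h\mu/(\mu_h+\mu)=\alpha_h\mu$. By the change of variables formula, this is (a).

(b) The operators $R_hg:=(g\circ\Phi_h)J_h^{1/2}$ are isometries of $L^2(\Rd)$. The map $h\mapsto R_hg$ is continuous in $L^2(\Rd)$ for $g\in C_c(\Rd)$, and hence for all $g\in L^2(\Rd)$. For $g\in C_c^\infty(\Rd)$, differentiation in $h$ gives
\[
R_hg-g=\int_0^hR_\tau Ag\,d\tau,\qquad Ag:=v\cdot\nabla g+\tfrac12(\dv v)g,
\]
and this identity extends to $g\in H^1(\Rd)$ by density. Therefore $f:=\sqrt\mu$ and $f_h:=R_hf=\sqrt{\mu_h}$ satisfy $(f_h-f)/h\to Af$ in $L^2(\Rd)$. On $\{f>0\}$,
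\[
\frac{\alpha_h-\frac12}{h}=\frac{f_h-f}{hf}\cdot\frac{f(f+f_h)}{2(f^2+f_h^2)} .
\]
The first factor converges in $L^2(\mu)$ to $Af/f=\frac12(\dv v+v\cdot\nabla\log\mu)$. In particular $f_h/f\to1$ in $\mu$-measure, so the second factor, which lies in $[0,1]$, converges to $\frac12$ in $\mu$-measure. Dominated convergence gives (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:coupling}]
Let $v$ and $\tilde v$ be the $k$-th columns of $\sigma(\mu,\cdot)$ and $\sigma(\nu,\cdot)$. Set
\[
\beta:=\dv(v\otimes v)+(v\otimes v)\nabla\log\mu=(v\cdot\nabla)v+(\dv v+v\cdot\nabla\log\mu)\,v,
\]
and define $\tilde\beta$ in the same way from $\tilde v$ and $\nu$. The sums of $\beta$ and $\tilde\beta$ over $k$ are $b_\mu$ and $b_\nu$. It is therefore enough to show that
\[
S:=\E\bigl[(X-Y)\cdot(\beta(X)-\tilde\beta(Y))\bigr]+\norm{v(X)-\tilde v(Y)}^2\ge0 .
\]

\emph{Step 1: The competitor.} Let $(\Phi_h,\alpha_h)$ and $(\tilde\Phi_h,\tilde\alpha_h)$ be given by Lemma \ref{L:accept} for $(\mu,v)$ and $(\nu,\tilde v)$. Enlarging the probability space if necessary, let $\Theta$ be uniform on $[0,1]$ and independent of $(X,Y)$. For $h\in\R$ define
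\[
X_h:=\begin{cases}\Phi_h(X)&\text{if }\Theta<\alpha_h(X),\\X&\text{otherwise,}\end{cases}
\qquad
Y_h:=\begin{cases}\tilde\Phi_h(Y)&\text{if }\Theta<\tilde\alpha_h(Y),\\Y&\text{otherwise.}\end{cases}
\]
By Lemma \ref{L:accept}(a), the law of $X_h$ is $\mu+(\alpha_{-h}-\alpha_h)\mu$. The second term is odd in $h$, and the same holds for $Y_h$. Hence the average of the laws of $(X_h,Y_h)$ and $(X_{-h},Y_{-h})$ has marginals $\mu$ and $\nu$. Since $(X,Y)$ is optimal,
\begin{equation}\label{competitor}
\norm{X_h-Y_h}^2+\norm{X_{-h}-Y_{-h}}^2\ge2\norm{X-Y}^2 .
\end{equation}

\emph{Step 2: Expansion in $h$.} As $h\to0$, we have $(\Phi_h-\id)/h\to v$ uniformly, and $(\Phi_h-\id-hv)/h^2\to\frac12(v\cdot\nabla)v$ pointwise and boundedly. Together with Lemma \ref{L:accept}(b), this gives the following expansions, with remainders measured in the norm $\norm\cdot$:
\begin{align*}
X_h-X&=h\,\mathbf 1_{\{\Theta<1/2\}}\,v(X)+o(h),\\
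\E[X_h-X\mid X,Y]&=\alpha_h(X)\bigl(\Phi_h(X)-X\bigr)=\frac h2\,v(X)+\frac{h^2}4\,\beta(X)+o(h^2).
\end{align*}
The same expansions hold for $Y_h$, with $\tilde v(Y)$, $\tilde\beta(Y)$ and the same indicator. Writing $D_h:=(X_h-X)-(Y_h-Y)$, we obtain
\begin{align*}
\norm{X_h-Y_h}^2-\norm{X-Y}^2&=2\,\E\bigl[(X-Y)\cdot\E[D_h\mid X,Y]\bigr]+\norm{D_h}^2\\
&=h\,\E\bigl[(X-Y)\cdot(v(X)-\tilde v(Y))\bigr]+\frac{h^2}2S+o(h^2).
\end{align*}
The terms of order $h$ cancel in \eqref{competitor}, and so $S\ge0$.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}

\begin{proof}[Proof of Theorem \ref{T:comparison}]
After adding a constant to $V$, we may assume that $U(T,\cdot)\le V(T,\cdot)$, and we must show that $U\le V$. Suppose instead that $U(t_0,m)>V(t_0,m)$ at some point. By \eqref{A:Lip} we may replace $m$ by its convolution with a narrow Gaussian, so that $\cE^*(m)<\infty$. Fix $\gamma>0$ such that
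\[
U(t_0,m)-V(t_0,m)\ge\gamma(T+2).
\]
Let $\epsilon\in(0,1)$ be so small that $2\epsilon\cE^*(m)\le\gamma$ and $2L^2\epsilon<\gamma$, and let $\eta>0$. Constants $C$ below are independent of $\epsilon$ and $\eta$.

\emph{Step 1: Doubling the variables.} On $[0,T]^2\times\cP_2^2$ define
\[
\Psi(s,t,\mu,\nu):=U(s,\mu)-V(t,\nu)-\gamma(T-s)-\frac{|s-t|^2}{2\eta}-\frac{d_2^2(\mu,\nu)}{2\epsilon}-\epsilon\cE^*(\mu)-\epsilon\cE^*(\nu).
\]
Then $\Psi(t_0,t_0,m,m)\ge\gamma$. Since $U$ and $V$ are bounded, \eqref{coercive} shows that
\begin{equation}\label{apriori}
|s-t|^2\le C\eta\quad\text{and}\quad\epsilon\bigl(\cM_2(\mu)+\cM_2(\nu)\bigr)\le C\qquad\text{on }\{\Psi\ge\gamma\}.
\end{equation}
Give $\cP_2$ the metric $d_1$. By \eqref{A:Lip}, $U$ and $-V$ are jointly upper semicontinuous, and by (F2) and (F3) so is $\Psi$. The set $\{\Psi\ge\gamma\}$ is then compact by \eqref{apriori} and (F2), so $\Psi$ has a maximum point $(s,t,\mu,\nu)$.

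The inequality $\Psi(s,t,\mu,\mu)+\Psi(s,t,\nu,\nu)\le2\Psi(s,t,\mu,\nu)$ reads
\[
\frac{d_2^2(\mu,\nu)}\epsilon\le U(s,\mu)-U(s,\nu)+V(t,\mu)-V(t,\nu)\le2L\,d_2(\mu,\nu).
\]
Hence
\begin{equation}\label{close}
d_2(\mu,\nu)\le2L\epsilon .
\end{equation}

\emph{Step 2: Avoiding the terminal time.} We claim that $s,t<T$ if $\eta$ is small enough, depending on $\epsilon$. If not, \eqref{apriori} and (F2) give maximum points which converge, along a sequence $\eta\to0$, to some $(T,T,\mu^*,\nu^*)$. They satisfy $U(s,\mu)-V(t,\nu)\ge\gamma$ and \eqref{close}. By semicontinuity,
\[
\gamma\le U(T,\mu^*)-V(T,\nu^*)\le V(T,\mu^*)-V(T,\nu^*)\le2L^2\epsilon,
\]
contrary to the choice of $\epsilon$. We fix $\eta$ so that $s,t<T$.

\emph{Step 3: The viscosity inequalities.} Apply Proposition \ref{P:max} to $W=U$ with $(t,\nu)$ frozen, and to $W=-V$ with $(s,\mu)$ frozen. We find that $\cI(\mu)$ and $\cI(\nu)$ are finite and that
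\[
\Bigl(\frac{s-t}\eta-\gamma,\,p\Bigr)\in\partial^+(U-\epsilon\cE)(s,\mu),\qquad\Bigl(\frac{s-t}\eta,\,q\Bigr)\in\partial^-(V+\epsilon\cE)(t,\nu),
\]
where $p=(\id-T_\mu^\nu)/\epsilon+2\pi\epsilon\,\id$ and $q=(T_\nu^\mu-\id)/\epsilon-2\pi\epsilon\,\id$.

Let $(X,Y)$ be an optimal coupling of $\mu$ and $\nu$. By (F1), $Y=T_\mu^\nu(X)$ and $X=T_\nu^\mu(Y)$ almost surely, so
\[
P:=p(X)=\frac{X-Y}\epsilon+2\pi\epsilon X,\qquad Q:=q(Y)=\frac{X-Y}\epsilon-2\pi\epsilon Y .
\]
Subtracting the two inequalities of Definition \ref{D:soln}, taken with $\delta=\epsilon$, gives $\gamma\le C\epsilon+I_1+I_2+I_3$, where
\begin{align*}
I_1&:=\E\bigl[H(Y,Q,\nu)-H(X,P,\mu)\bigr],\\
I_2&:=-\frac1\epsilon\,\E\bigl[(X-Y)\cdot(b_\mu(X)-b_\nu(Y))\bigr],\\
I_3&:=-2\pi\epsilon\,\E\bigl[X\cdot b_\mu(X)+Y\cdot b_\nu(Y)\bigr].
\end{align*}

By \eqref{apriori} and \eqref{close}, we have $\norm P+\norm Q\le C$ and $\norm{P-Q}\le C\sqrt\epsilon$. Thus \eqref{A:H} and the Cauchy-Schwarz inequality give
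\[
I_1\le C\bigl(1+\norm P+\norm Q\bigr)\bigl(2d_2(\mu,\nu)+\norm{P-Q}\bigr)\le C\sqrt\epsilon .
\]
By Proposition \ref{P:coupling}, \eqref{A:a} and \eqref{close},
\[
I_2\le\frac1\epsilon\norm{\sigma(\mu,X)-\sigma(\nu,Y)}^2\le\frac C\epsilon\,d_2^2(\mu,\nu)\le C\epsilon .
\]
For $I_3$, test $b_\mu\,\mu=\dv(a(\mu,\cdot)\mu)$ against $x\chi(x/R)$, where $\chi\in C_c^\infty(\Rd)$ equals $1$ near the origin. Since $\id$ and $b_\mu$ belong to $L^2(\mu)$, we may let $R\to\infty$ to get $\E[X\cdot b_\mu(X)]=-\E[\tr a(\mu,X)]$. The same holds for $\nu$, and so $I_3\le C\epsilon$.

Altogether $\gamma\le C\sqrt\epsilon$, which is false for small $\epsilon$. This proves the comparison inequality. Uniqueness follows by exchanging the roles of two solutions.
\end{proof}

\end{document}
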